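\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\eps}{\varepsilon}

\title[Barenblatt profiles from a commutation identity]
{Explicit Fractional Barenblatt Profiles from a Commutation Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang determined the self-similar solutions of two fractional porous medium
equations whose profiles have the classical Barenblatt form. We give a short,
self-contained proof of his results, including the necessity and non-existence
statements. Each profile solves a differential equation built from the
Laplacian and the generator of dilations. By homogeneity, its fractional
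Laplacian solves the same equation with two parameters shifted, and the
admissible exponents are read off from this shift. No Bessel integrals,
Mellin transforms or computer algebra are needed.
\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of nonlinear diffusion is organized around a few exact
solutions. For the porous medium equation $u_t=\Delta u^m$ in $\RN$, these are
the self-similar solutions with the \emph{Barenblatt profiles}
\begin{equation}\label{eq:profiles}
 \Phi(y)=\lambda(R^2+|y|^2)^{-q}\quad\text{or}\quad
 \Phi(y)=\lambda(R^2-|y|^2)_+^{q},\qquad \lambda,R,q>0;
\end{equation}
see~\cite{VazBook}. It is natural to ask when the same profiles occur for the
nonlocal equations
\begin{subequations}
\begin{equation}\label{eq:A}
 u_t+(-\Delta)^s u^m=0
\end{equation}
and
\begin{equation}\label{eq:B}
 u_t=\nabla\cdot\big(u^{m-1}\nabla(-\Delta)^{-s}u\big).
\end{equation}
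\end{subequations}
Throughout, $N\ge1$ and $0<s<1$. As usual $m>0$ in~\eqref{eq:A}, while any real
$m$ is allowed in~\eqref{eq:B}.

The Cauchy problem for~\eqref{eq:A} is treated in~\cite{PQRV}, and its
fundamental solutions in~\cite{VazJEMS}. Equation~\eqref{eq:B} is studied
in~\cite{CV} for $m=2$ and in~\cite{STV1} for other exponents. For $m=2$, Biler,
Imbert and Karch~\cite{BIK} found the profile $\lambda(R^2-|y|^2)_+^{1-s}$.
Huang~\cite{Huang} then obtained the following four families with
$\Phi(y)=\lambda(R^2+|y|^2)^{-q}$.
\begin{enumerate}
\item For~\eqref{eq:A} with $m=\frac{N+2-2s}{N+2s}$: mass conserving solutions
with $q=\frac N2+s$.
\item For~\eqref{eq:A} with $m=\frac{N-2s}{N+2s}$: solutions with $q=\frac N2+s$
that vanish in finite time.
\item For~\eqref{eq:A} with $m=\frac{N-2s}{N+2s-2}$: solutions of infinite mass
with $q=\frac N2+s-1$.
\item For~\eqref{eq:B} with $m=\frac{N+6s-2}{N+2s}$: mass conserving solutions
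with $q=\frac N2+s$.
\end{enumerate}
He also showed that the list is complete for the self-similar forms he
considered, and that~\eqref{eq:B} with $m\ne2$ has no mass conserving
self-similar solution with the second profile in~\eqref{eq:profiles}. Our
purpose is to give a simpler proof of all these statements.

The proof in~\cite{Huang} first evaluates the fractional Laplacians
of~\eqref{eq:profiles} as hypergeometric functions, using two
Weber--Schafheitlin integrals of Bessel functions. It then matches parameters
or, for families (2) and (3), solves for three successive Taylor coefficients by
symbolic computation. There are other routes to the first step.
Dyda~\cite{Dyda} treats the compactly supported profile by series expansions
and a reduction to one dimension. Dyda, Kuznetsov and Kwa\'snicki~\cite{DKK}
treat both profiles, and much more, by Mellin transforms and Meijer
$G$-functions. In another direction, Stan, del Teso and V\'azquez~\cite{STV2}
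found a transformation between the profile equations of~\eqref{eq:A}
and~\eqref{eq:B}, which turns (1) into (4). We use it in Section~\ref{sec:B}.

The point of this paper is that the first step can be dropped. With
$D=\frac12y\cdot\nabla$ and $R=1$, each profile solves an equation of the form
\[
 -\Delta f=\pm4(D+a)(D+b)f .
\]
Since $(-\Delta)^sD=(D+s)(-\Delta)^s$, its fractional Laplacian solves the same
equation with $(a,b)$ replaced by $(a+s,b+s)$. This one fact gives existence,
necessity and non-existence, for both kinds of profile. The fractional
Laplacian is computed only at the origin, where it is a Beta integral, and only
to make the constants explicit.

The ingredients are classical. The equation above is Gauss's hypergeometric
equation in the variable $\mp|y|^2$, and the shift of parameters is visible in
the final formulas of~\cite{BIK,Dyda,Huang,DKK}. The idea of matching
parameters and Taylor coefficients is Huang's. The commutation identity is
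familiar from Pohozaev identities~\cite{RS}, and commutators replace integrals
in a similar spirit in~\cite{BOO}. What we have not found in the literature is
the direct derivation of the shift from this identity, and the resulting proof.

Section~\ref{sec:tools} establishes the shift and its consequences. The mass
conserving solutions of~\eqref{eq:A} and~\eqref{eq:B} are classified in
Sections~\ref{sec:A} and~\ref{sec:B}, and the solutions of the second kind in
Section~\ref{sec:second}. Theorems~\ref{thm:A}, \ref{thm:B}
and~\ref{thm:second} carry the same numbers as their counterparts
in~\cite{Huang}. Appendix~\ref{app} checks the standard properties of the
operators that we use.

\section{A differential equation for the profiles and their fractional
Laplacians}\label{sec:tools}

Put $n=N/2$ and $D=\frac12\,y\cdot\nabla$, so that
\begin{equation}\label{eq:D}
 \nabla\cdot(yf)=2(D+n)f,\qquad \Delta D=(D+1)\Delta .
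\end{equation}
For $0<\sigma<1$, the operator with Fourier symbol $|\xi|^{2\sigma}$ is
\begin{equation}\label{eq:def}
 (-\Delta)^\sigma f(y)=\frac{c_\sigma}{2}\int_{\RN}
 \frac{2f(y)-f(y+z)-f(y-z)}{|z|^{N+2\sigma}}\,dz,\quad
 c_\sigma=\frac{4^\sigma\sigma\,\Gamma(n+\sigma)}{\pi^n\,\Gamma(1-\sigma)} .
\end{equation}
It commutes with translations and is homogeneous of order $2\sigma$. In
infinitesimal form (see Appendix~\ref{app}), this gives
\begin{equation}\label{eq:comm}
 (-\Delta)^\sigma\Delta=\Delta(-\Delta)^\sigma,\qquad
 (-\Delta)^\sigma D=(D+\sigma)(-\Delta)^\sigma .
\end{equation}

Fix a sign $\eps=\pm1$ and let $\Omega=\{y:1+\eps|y|^2>0\}$, which is either
$\RN$ or the unit ball. For real $p$, set
\[
 w_p(y)=(1+\eps|y|^2)^{-p}\ \text{ in }\Omega,\qquad
 w_p=0\ \text{ outside }\Omega .
\]
The two profiles in~\eqref{eq:profiles} are then
\begin{equation}\label{eq:rescale}
 \Phi(y)=\lambda R^{-2p}w_p(y/R),\qquad p=\eps q .
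\end{equation}
Differentiation gives, in $\Omega$,
\begin{equation}\label{eq:first}
 (D+p)w_p=p\,w_{p+1},\qquad -\nabla w_p=2\eps\,y\,(D+p)w_p .
\end{equation}
We say that a smooth radial function $f$ on $\Omega$ has \emph{type} $(a,b)$ if
\begin{equation}\label{eq:type}
 -\Delta f=4\eps\,(D+a)(D+b)f\quad\text{in }\Omega .
\end{equation}
The order of $a$ and $b$ is immaterial.

\begin{lemma}\label{lem:shift}
\leavevmode
\begin{enumerate}[(i)]
\item For every real $p$, the function $w_p$ has type $(n,p)$, and $(D+n)w_p$
has type $(n+1,p)$.
\item If $\eps p>0$, then $(-\Delta)^\sigma w_p$ has type $(n+\sigma,p+\sigma)$
and is positive at the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By~\eqref{eq:D}, the divergence of the second identity in~\eqref{eq:first}
is
\begin{equation}\label{eq:wp}
 -\Delta w_p=4\eps\,(D+n)(D+p)w_p .
\end{equation}
For the second claim, apply $D+n+1$ and use $(D+n+1)\Delta=\Delta(D+n)$.

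(ii) If $\eps=-1$ and $p<0$, then $w_p$ is continuous and its gradient is
integrable over the ball, so $w_p\in W^{1,1}(\RN)$. Hence, for either sign, the
second identity in~\eqref{eq:first} holds in the sense of distributions on all
of $\RN$, and so does~\eqref{eq:wp}. Apply $(-\Delta)^\sigma$ to~\eqref{eq:wp}
and use~\eqref{eq:comm}. Positivity at the origin follows from~\eqref{eq:def},
because $w_p$ has a strict global maximum there.
\end{proof}

A function determines its type, and the type determines the function up to a
factor, in the following sense.

\begin{lemma}\label{lem:unique}
Let $f$ have type $(a,b)$.
\begin{enumerate}[(i)]
\item If $abf(0)\ne0$ and $f$ also has type $(a',b')$, then
$\{a,b\}=\{a',b'\}$.
\item If $\eps=1$ and $a,b>0$, then $f$ is determined by $f(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Subtracting the two equations gives
\[
 (a+b-a'-b')Df+(ab-a'b')f=0 .
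\]
At the origin this says $ab=a'b'$. Since $\Delta f(0)=-4\eps abf(0)\ne0$, the
function $f$ is not constant. So $Df\not\equiv0$, and $a+b=a'+b'$.

(ii) By linearity we may assume $f(0)=0$. In the variable $r=|y|$,
equation~\eqref{eq:type} reads
\[
 (1+r^2)f''+\Big(\frac{N-1}{r}+(2a+2b+1)r\Big)f'+4abf=0 .
\]
The function $H=(1+r^2)(f')^2+4abf^2\ge0$ vanishes at $r=0$, and
\[
 H'=-2\Big(\frac{N-1}{r}+2(a+b)r\Big)(f')^2\le0 .
\]
Therefore $H\equiv0$ and $f\equiv0$.
\end{proof}

To obtain explicit constants we record one value. Let $\eps=1$ and $p>0$. The
substitution $\tau=|z|^2$ in~\eqref{eq:def} and an integration by parts give
\begin{equation}\label{eq:origin}
 (-\Delta)^\sigma w_p(0)
 =\frac{c_\sigma\pi^n}{\Gamma(n)}\,\frac p\sigma
  \int_0^\infty\frac{\tau^{-\sigma}\,d\tau}{(1+\tau)^{p+1}}
 =4^\sigma\,\frac{\Gamma(n+\sigma)\Gamma(p+\sigma)}{\Gamma(n)\Gamma(p)} .
\end{equation}
Both mass conserving problems will reduce to the next lemma.

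\begin{lemma}\label{lem:key}
Let $\eps p>0$ and $\ell\ne0$. The identity
$(-\Delta)^\sigma w_p=C\,(D+n)w_\ell$ holds in $\Omega$ if and only if
\[
 \eps=1,\qquad p=n+1-\sigma,\qquad \ell=n+\sigma,\qquad
 C=4^\sigma\frac{\Gamma(n+\sigma)}{\Gamma(n+1-\sigma)} .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:shift}, the left side has type $(n+\sigma,p+\sigma)$ and is
nonzero at the origin, while the right side has type $(n+1,\ell)$. If the two
sides are equal, the types agree by Lemma~\ref{lem:unique}(i). As $\sigma\ne1$,
this forces $\ell=n+\sigma$ and $p=n+1-\sigma$. In particular $p>0$, so
$\eps=1$. For these values both sides have type $(n+\sigma,n+1)$. By
Lemma~\ref{lem:unique}(ii) they coincide exactly when they agree at the origin,
that is, when $nC$ equals~\eqref{eq:origin}.
\end{proof}

\section{Profiles with conserved mass for
\texorpdfstring{$u_t+(-\Delta)^su^m=0$}{the first equation}}\label{sec:A}

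A self-similar solution of~\eqref{eq:A} with the mass conserving scaling has
the form
\begin{equation}\label{eq:ssA}
 u(x,t)=t^{-N\beta}\Phi(xt^{-\beta}),\qquad \beta=\frac1{N(m-1)+2s} .
\end{equation}
For such $u$, equation~\eqref{eq:A} is equivalent to
\begin{equation}\label{eq:profA}
 (-\Delta)^s\Phi^m=\beta\,\nabla\cdot(y\Phi).
\end{equation}

\begin{theorem}\label{thm:A}
The function~\eqref{eq:ssA} with $\Phi(y)=\lambda(R^2+|y|^2)^{-q}$
solves~\eqref{eq:A} if and only if
\begin{equation}\label{eq:condA}
 m=\frac{N+2-2s}{N+2s},\quad q=\frac N2+s,\quad
 \beta\lambda^{1-m}R^{2-2s}
 =2^{2s-1}\frac{\Gamma(\frac N2+s)}{\Gamma(\frac N2+1-s)} .
\end{equation}
It is then a classical solution for $t>0$, and $u(\cdot,t)\to M\delta$ as
$t\to0$, where $M=\int\Phi$. Every $M>0$ arises from exactly one pair
$(\lambda,R)$.
\end{theorem}

\begin{proof}
By~\eqref{eq:rescale} with $\eps=1$, equation~\eqref{eq:profA} becomes
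\[
 (-\Delta)^sw_{mq}=2\beta\lambda^{1-m}R^{2s+2(m-1)q}\,(D+n)w_q .
\]
By Lemma~\ref{lem:key}, this holds if and only if $mq=n+1-s$, $q=n+s$, and the
constant has the value stated there. These are the
conditions~\eqref{eq:condA}.

For this $m$ we have $1/\beta=2-2sm=\frac{2N(1-s)+4s^2}{N+2s}>0$. The function
$u$ is smooth and satisfies~\eqref{eq:A} pointwise. As $t\to0$ it is an
approximate identity of mass
\begin{equation}\label{eq:mass}
 M=\int_{\RN}\Phi\,dy=\lambda R^{-2s}\,\frac{\pi^n\,\Gamma(s)}{\Gamma(n+s)} .
\end{equation}
Given $M$, eliminating $\lambda$ between~\eqref{eq:condA} and~\eqref{eq:mass}
prescribes a positive value of $R^{1/\beta}$. This determines $R$ and then
$\lambda$.
\end{proof}

\section{Profiles with conserved mass for
\texorpdfstring{$u_t=\nabla\cdot(u^{m-1}\nabla(-\Delta)^{-s}u)$}{the second
equation}}\label{sec:B}

For~\eqref{eq:B} the corresponding form is
\begin{equation}\label{eq:ssB}
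 u(x,t)=t^{-N\beta}\Phi(xt^{-\beta}),\qquad \beta=\frac1{N(m-1)+2-2s},
\end{equation}
and the profile equation is
\begin{equation}\label{eq:profB}
 \nabla\cdot\big(\Phi^{m-1}\nabla(-\Delta)^{-s}\Phi+\beta y\Phi\big)=0 .
\end{equation}
We read $\nabla(-\Delta)^{-s}$ as a single operator, as in~\cite{BIK}. It is
then defined on all the profiles~\eqref{eq:profiles}, even when the Riesz
potential itself diverges, and its divergence is $-(-\Delta)^{1-s}$; see
Appendix~\ref{app}.

\begin{theorem}\label{thm:B}
Let $m\ne2$. The function~\eqref{eq:ssB} with
$\Phi(y)=\lambda(R^2+|y|^2)^{-q}$ solves~\eqref{eq:B} if and only if
\begin{equation}\label{eq:condB}
 m=\frac{N+6s-2}{N+2s},\quad q=\frac N2+s,\quad
 \beta\lambda^{1-m}R^{2s}
 =2^{1-2s}\frac{\Gamma(\frac N2+1-s)}{\Gamma(\frac N2+s)} .
\end{equation}
It is then a classical solution for $t>0$, and $u(\cdot,t)\to M\delta$ as
$t\to0$, where $M=\int\Phi$. Every $M>0$ arises from exactly one pair
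$(\lambda,R)$.

With $\Phi(y)=\lambda(R^2-|y|^2)_+^q$, the function~\eqref{eq:ssB} never
solves~\eqref{eq:B}, not even in the open set where it is positive.
\end{theorem}

\begin{proof}
We treat both profiles together, on the set $\{\Phi>0\}$, which is $\RN$ or a
ball centred at the origin. By the divergence theorem, a smooth radial vector
field on this set vanishes if and only if its divergence does.
So~\eqref{eq:profB} is equivalent there to
\[
 \nabla(-\Delta)^{-s}\Phi+\beta y\Phi^{2-m}=0,
\]
and, for the same reason, to
$(-\Delta)^{1-s}\Phi=\beta\,\nabla\cdot(y\Phi^{2-m})$. This is the
transformation of~\cite{STV2}. By~\eqref{eq:rescale}, with $p=\eps q$, the last
equation becomes
\[
 (-\Delta)^{1-s}w_p=2\beta\lambda^{1-m}R^{2-2s+2(m-1)p}\,(D+n)w_{(2-m)p}
 \quad\text{in }\Omega .
\]
Lemma~\ref{lem:key} applies with $\sigma=1-s$ and $\ell=(2-m)p\ne0$. It
requires $\eps=1$, which excludes the compactly supported profile. Its other
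conditions are $q=n+s$, $(2-m)q=n+1-s$ and the value of the constant, and these
are~\eqref{eq:condB}.

For this $m$ we have $1/\beta=2s(2-m)>0$. The remaining assertions follow
from~\eqref{eq:mass} as in Theorem~\ref{thm:A}.
\end{proof}

\begin{remark}
If $m=2$, then $\ell=0$ and $(D+n)w_0$ is constant. A constant has type $(a,0)$
for every $a$, so the two types need not agree. This is what leaves room for
the profile of~\cite{BIK}, for which $p+\sigma=0$.
\end{remark}

\section{Profiles of the second kind for
\texorpdfstring{$u_t+(-\Delta)^su^m=0$}{the first equation}}\label{sec:second}

Without conservation of mass, scaling imposes only one relation on the two
exponents. We consider
\begin{subequations}
\begin{align}
 u(x,t)&=(T-t)^{\alpha}\Phi\big(x(T-t)^{\beta}\big),
   &\alpha(m-1)+2s\beta&=-1,\label{eq:back}\\
 u(x,t)&=t^{-\alpha}\Phi(xt^{-\beta}),
   &\alpha(m-1)+2s\beta&=1,\label{eq:forw}
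\end{align}
\end{subequations}
and call such a solution of the \emph{second kind} if $\alpha\ne N\beta$. For
both forms, \eqref{eq:A} is equivalent to
\begin{equation}\label{eq:prof2}
 (-\Delta)^s\Phi^m=\alpha\Phi+\beta\,y\cdot\nabla\Phi .
\end{equation}
For $N>2s$ write $K=4^s\,\Gamma(\frac N2+s)/\Gamma(\frac N2-s)>0$.

\begin{theorem}\label{thm:second}
The self-similar solutions of~\eqref{eq:A} of the second kind with
$\Phi(y)=\lambda(R^2+|y|^2)^{-q}$ are exactly the following.
\begin{enumerate}[(a)]
\item For $m=\frac{N-2s}{N+2s}>0$, with $\alpha=\frac{N+2s}{4s}$ and
$\alpha\lambda^{1-m}R^{-2s}=K$,
\[
 u(x,t)=\lambda(T-t)^{\frac{N+2s}{4s}}\big(R^2+|x|^2\big)^{-\frac N2-s}.
\]
This solution is classical for $t<T$ and vanishes at time $T$.
\item For $m=\frac{N-2s}{N+2s-2}>0$, with $\alpha=\frac{N+2s-2}{2(1-s)}$ and
$\alpha\lambda^{1-m}R^{2-2s}=K$,
\[
 u(x,t)=\lambda t^{-\frac{N+2s-2}{2(1-s)}}
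 \Big(R^2+\big|xt^{-\frac1{2(1-s)}}\big|^2\Big)^{-\frac N2-s+1}.
\]
This solution is classical for $t>0$ and has infinite mass at every time.
\end{enumerate}
\end{theorem}

\begin{proof}
By~\eqref{eq:rescale} with $\eps=1$, equation~\eqref{eq:prof2} becomes
\begin{equation}\label{eq:red2}
 (-\Delta)^sw_{mq}=\lambda^{1-m}R^{2s+2(m-1)q}\,f,\qquad
 f=(\alpha+2\beta D)w_q .
\end{equation}

\emph{Existence.} In both cases $m>0$ implies $n>s$. By Lemma~\ref{lem:shift},
the functions $(-\Delta)^sw_{n-s}$ and $w_{n+s}$ both have type $(n,n+s)$. So
Lemma~\ref{lem:unique}(ii) and~\eqref{eq:origin} give
\begin{equation}\label{eq:bubble}
 (-\Delta)^sw_{n-s}=K\,w_{n+s} .
\end{equation}
In (a) we have $q=n+s$ and $\beta=0$. In (b) we have $q=n+s-1$ and
$\alpha=2q\beta$. Either way $mq=n-s$ and $f=\alpha w_{n+s}$, where for (b) we
use~\eqref{eq:first}. Thus~\eqref{eq:red2} holds precisely under the stated
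relation between $\lambda$ and $R$. Both solutions are smooth, and the mass in
(b) is infinite because $2q<N$.

\emph{Completeness.} Suppose that~\eqref{eq:red2} holds. By
Lemma~\ref{lem:shift}(ii), $\alpha=f(0)>0$ and $f$ has type $(n+s,mq+s)$.
Computing $-\frac14\Delta f$ once from~\eqref{eq:D} and~\eqref{eq:wp}, and once
from the type of $f$, we get
\[
 (\alpha+2\beta+2\beta D)(D+n)(D+q)w_q
 =(\alpha+2\beta D)(D+n+s)(D+mq+s)w_q .
\]
Now $D|y|^{2k}=k|y|^{2k}$, and every power $|y|^{2k}$ occurs in the binomial
series of $w_q$, since $q>0$. Hence
\begin{equation}\label{eq:poly}
 (\alpha+2\beta+2\beta k)(k+n)(k+q)=(\alpha+2\beta k)(k+n+s)(k+mq+s)
\end{equation}
for $k=0,1,2,\dots$, and so identically in $k$. It remains to compare roots.

\begin{description}
\item[Case $\beta=0$] Then $\{n,q\}=\{n+s,mq+s\}$, so $q=n+s$ and $mq=n-s$.
Since $\alpha(m-1)<0$, the solution has the form~\eqref{eq:back}, with
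$\alpha=1/(1-m)$. This is (a).

\item[Case $\beta\ne0$] Taking $k=-\alpha/(2\beta)$ in~\eqref{eq:poly} gives
$\alpha=N\beta$, which is excluded, or $\alpha=2q\beta$. After cancelling
$2\beta(k+q)$ we find $\{n,q+1\}=\{n+s,mq+s\}$, so $q=n+s-1$ and $mq=n-s$. Then
$\alpha(m-1)+2s\beta=2(1-s)\beta$, which is positive because
$\beta=\alpha/(2q)$. So the solution has the form~\eqref{eq:forw}, with
$\beta=\frac1{2(1-s)}$. This is (b).\qedhere
\end{description}
\end{proof}

\begin{remark}
The condition $m>0$ is implicit in~\cite{Huang} and is automatic for $N\ge2$.
For $N=1$ it excludes (b), and it excludes (a) when $s\ge\frac12$. Nothing is
lost, because in these cases the displayed functions do not
solve~\eqref{eq:A} for any $\lambda,R>0$. Indeed, $u^m$ is a positive multiple
of $(\rho^2+x^2)^{s-1/2}$ for some $\rho=\rho(t)>0$. If $s>\frac12$, or if
$s=\frac12$ in (a), then $u_t<0$ and $(-\Delta)^su^m\le0$ at $x=0$. In (b),
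both terms are positive at $x=0$ if $s<\frac12$, and $m$ is undefined if
$s=\frac12$.
\end{remark}

\begin{remark}
Identity~\eqref{eq:bubble}, reproved above, is the classical equation of the
extremals of the fractional Sobolev inequality; see~\cite{Lieb}. The relation
between $\lambda$ and $R$ in (a) corrects a misprint in the arXiv version
of~\cite{Huang}, where the exponent of $\lambda$ has the opposite sign.
\end{remark}

\section{Conclusion}

The four families come from two coincidences of types. The equality
$\{n+\sigma,p+\sigma\}=\{n+1,\ell\}$ gives the mass conserving solutions, with
$\sigma=s$ for~\eqref{eq:A} and $\sigma=1-s$ for~\eqref{eq:B}. The equality
$\{n+s,p+s\}=\{n,\ell\}$ gives both solutions of the second kind. Each imposes
two conditions on $m$ and $q$, which explains why these profiles occur only at
isolated values of $m$ once $N$ and $s$ are fixed. At $\sigma=1$ the first
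equality reduces to the single condition $\ell=p+1$, in agreement with the fact
that the local equation has such profiles for a whole range of $m$.

\appendix
\section{Standard properties of the operators}\label{app}

\emph{Smoothness.} Let $f$ be bounded, and smooth near a point. Write
$f=\chi f+(1-\chi)f$, where $\chi$ is a smooth cutoff with small support, equal
to $1$ near that point. In~\eqref{eq:def}, derivatives may be placed on
$\chi f$ for the first part, and on the kernel for the second. So
$(-\Delta)^\sigma f$ is smooth near the point. If $f$ has compact support, the
same splitting shows that~\eqref{eq:def} agrees there with the Fourier
definition. Rotation invariance shows that radial functions have radial images.

\emph{The identities~\eqref{eq:comm}.} They are used on two classes, each
stable under $D$ and $\Delta$. For $\eps=1$ and $p>0$, the function $w_p$
belongs to the class of smooth $f$ with
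$|\partial^\gamma f|\le C_\gamma(1+|y|)^{-|\gamma|}$ for all $\gamma$. Here we
differentiate~\eqref{eq:def} in $y$, and differentiate
\[
 (-\Delta)^\sigma[f(\rho\,\cdot)](y)
 =\rho^{2\sigma}\big[(-\Delta)^\sigma f\big](\rho y)
\]
at $\rho=1$. The differentiated integrands are dominated by
$C\min(1,|z|^2)|z|^{-N-2\sigma}$.

For $\eps=-1$ and $p<0$, the function $w_p$ belongs to the class of compactly
supported distributions $f$. Then $\hat f$ is smooth and of polynomial growth,
and $(-\Delta)^\sigma f$ is the inverse transform of $|\xi|^{2\sigma}\hat f$.
The first identity is immediate. The second follows from
$\widehat{Df}=-(D+n)\hat f$ and $D|\xi|^{2\sigma}=\sigma|\xi|^{2\sigma}$.

\emph{The operator $\nabla(-\Delta)^{-s}$.} Its symbol is $i\xi|\xi|^{-2s}$ and
its kernel is the gradient of the Riesz kernel. With $\sigma=1-s$,
\[
 \nabla(-\Delta)^{-s}f(y)=\frac{c_\sigma}{4\sigma}\int_{\RN}
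 \big(f(y+z)-f(y-z)\big)\frac{z\,dz}{|z|^{N+2\sigma}} .
\]
Let $f=w_p$ with $\eps p>0$, and let $y\in\Omega$. Since $f$ is even and
$\nabla f(z)=O(1/|z|)$ at infinity, the difference in the integrand is
$O(1/|z|)$. So the integral converges absolutely for all $N$ and $s$. It
defines a radial field, which is smooth in $\Omega$ by differentiation under
the integral if $\eps=1$ and by the cutoff argument if $\eps=-1$. As
$f\in W^{1,1}_{\mathrm{loc}}$, the divergence of this field is
\[
 \frac{c_\sigma}{4\sigma}\int_{\RN}
 \nabla_z\big(f(y+z)+f(y-z)-2f(y)\big)\cdot\frac{z\,dz}{|z|^{N+2\sigma}}
 =-(-\Delta)^\sigma f(y).
\]
Here we integrated by parts, using
$\nabla\cdot(z|z|^{-N-2\sigma})=-2\sigma|z|^{-N-2\sigma}$. The boundary term on
$|z|=\rho$ is $O(\min(1,\rho^2)\rho^{-2\sigma})$, which tends to zero as
$\rho\to0$ and as $\rho\to\infty$.

\begin{thebibliography}{99}

\bibitem{BIK}
P.~Biler, C.~Imbert and G.~Karch,
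\emph{Barenblatt profiles for a nonlocal porous medium equation},
C. R. Math. Acad. Sci. Paris \textbf{349} (2011), 641--645.

\bibitem{BOO}
T.~Branson, G.~\'Olafsson and B.~{\O}rsted,
\emph{Spectrum generating operators and intertwining operators for
representations induced from a maximal parabolic subgroup},
J. Funct. Anal. \textbf{135} (1996), 163--205.

\bibitem{CV}
L.~Caffarelli and J.~L.~V\'azquez,
\emph{Nonlinear porous medium flow with fractional potential pressure},
Arch. Ration. Mech. Anal. \textbf{202} (2011), 537--565.

\bibitem{Dyda}
B.~Dyda,
\emph{Fractional calculus for power functions and eigenvalues of the fractional
Laplacian},
Fract. Calc. Appl. Anal. \textbf{15} (2012), 536--555; arXiv:1103.3387.

\bibitem{DKK}
B.~Dyda, A.~Kuznetsov and M.~Kwa\'snicki,
\emph{Fractional Laplace operator and Meijer G-function},
Constr. Approx. \textbf{45} (2017), 427--448; arXiv:1509.08529.

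\bibitem{Huang}
Y.~Huang,
\emph{Explicit Barenblatt profiles for fractional porous medium equations},
Bull. Lond. Math. Soc. \textbf{46} (2014), 857--869; arXiv:1312.0469.

\bibitem{Lieb}
E.~H.~Lieb,
\emph{Sharp constants in the Hardy--Littlewood--Sobolev and related
inequalities},
Ann. of Math. (2) \textbf{118} (1983), 349--374.

\bibitem{PQRV}
A.~de~Pablo, F.~Quir\'os, A.~Rodr\'iguez and J.~L.~V\'azquez,
\emph{A general fractional porous medium equation},
Comm. Pure Appl. Math. \textbf{65} (2012), 1242--1284.

\bibitem{RS}
X.~Ros-Oton and J.~Serra,
\emph{The Pohozaev identity for the fractional Laplacian},
Arch. Ration. Mech. Anal. \textbf{213} (2014), 587--628.

\bibitem{STV1}
D.~Stan, F.~del~Teso and J.~L.~V\'azquez,
\emph{Finite and infinite speed of propagation for porous medium equations with
fractional pressure},
C. R. Math. Acad. Sci. Paris \textbf{352} (2014), 123--128; arXiv:1311.7007.

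\bibitem{STV2}
D.~Stan, F.~del~Teso and J.~L.~V\'azquez,
\emph{Transformations of self-similar solutions for porous medium equations of
fractional type},
Nonlinear Anal. \textbf{119} (2015), 62--73; arXiv:1402.6877.

\bibitem{VazBook}
J.~L.~V\'azquez,
\emph{The Porous Medium Equation: Mathematical Theory},
Oxford University Press, Oxford, 2007.

\bibitem{VazJEMS}
J.~L.~V\'azquez,
\emph{Barenblatt solutions and asymptotic behaviour for a nonlinear fractional
heat equation of porous medium type},
J. Eur. Math. Soc. \textbf{16} (2014), 769--803.

\end{thebibliography}

\end{document}
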